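# A short proof that coded caching is order-optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maddah-Ali and Niesen proved that their coded caching scheme is within a factor 12 of optimal for every number of files $N$, number of users $K$ and cache size $M$. We give a short, self-contained proof with factor 3. Each user in turn requests the file that is most uncertain given everything revealed so far. This single demand vector forces rate at least $\min\{K/2,\,(N-M)/(2M+1)\}$, and the comparison with the scheme then takes one line. The proof needs no division into memory regimes, no averaging over demands or users, and no numerical estimates. The same bound gives factor 2 whenever $N\ge K$. We also give an entropy-free variant with factor 6.

## 1. Introduction

### The problem

We use the model of [1]. A server holds $N$ independent files $W_1,\dots,W_N$, each uniform on $\{0,1\}^F$. Each of $K$ users stores a cache $Z_k$, an arbitrary function of the files with at most $MF$ bits, where $0\le M\le N$. A demand vector $d\in[N]^K$ is then announced. The server broadcasts a function $X_d$ of the files with at most $RF$ bits, and user $k$ must recover $W_{d_k}$ from $(X_d,Z_k)$.

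The rate $R$ is *achievable* if, for every $\varepsilon>0$ and all large $F$, some scheme has error probability below $\varepsilon$ for every demand vector and every user. Let $R^\star=R^\star(M)$ be the infimum of the achievable rates.

Let $R_C=R_C(M)$ be the lower convex envelope of the points

$$
M_t=\frac{tN}{K},\qquad R_t=\min\Big\{\frac{K-t}{t+1},\;N-M_t\Big\},\qquad t=0,1,\dots,K.
$$

The main theorem of Maddah-Ali and Niesen [1, Theorems 1 and 3] is that, for all $N$, $K$ and $M$,

$$
R^\star\le R_C\le 12\,R^\star .
$$

### Previous proofs

| Authors | Factor | Method for the lower bound and the comparison |
|---|---|---|
| Maddah-Ali, Niesen [1] | 12 | Cut-set bound, then four cases with tuned constants $1.1,\ 0.275,\ 0.3,\ 0.092$ |
| Sengupta, Tandon, Clancy [3] | 8 | Cut-set bound strengthened by Han's inequality |
| Wang, Lim, Gastpar [4] | 4.7 | Random demands, a single-letter bound, and calculus at its corner points |
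| Ghasemi, Ramamoorthy [5] | 4 | Combinatorics of labelled directed trees |
| Wang, Saeedi Bidokhti, Wigger [6] | 2.315 | Chain rule, averaging over demands, Han's inequality, and numerical maximization |
| Yu, Maddah-Ali, Avestimehr [7] | 2.00884 | A similar converse with further averaging over users, then analysis of a two-parameter family of corner points |

The factor in [4] is stated for the decentralized scheme of [2] with memory sharing. The factors in [6, 7] are for the improved schemes of [8], whose centralized rate equals $R_C$ when $N\ge K$ and can be smaller when $N<K$. The paper [7] also proves factor 2 when $N\ge K(K+1)/2$.

### What is new

**Theorem 1.** *For all $N,K\ge1$ and $0\le M\le N$, we have $R^\star\le R_C\le 3R^\star$.*

Sections 2 and 3 contain the whole proof. They use only the basic properties of entropy and Fano's inequality.

The scheme is that of [1]; the simplification is in the proof that it is nearly optimal. We reveal the users one at a time, as in [6, 7], and add two ideas.

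1. We choose the demands greedily. A maximum is at least an average, so plain subadditivity replaces symmetrization and Han's inequality.
2. We bound the information gained from earlier requests by the rate itself, instead of by the number of requests. The resulting inequalities sum to one closed-form bound that serves for all parameters.

Two supplements follow, and neither is needed for Theorem 1. Section 4 is an independent replacement for Section 3 that uses only counting and gives factor 6. Section 5 proves factor 2 for all $N\ge K$. To my knowledge, the best factor previously stated for that whole range is 2.00884. For $N<K$, the approximation of $R^\star$ in [7] remains sharper than ours.

## 2. The scheme

This section recalls the construction of [1], together with three standard estimates (compare [2, Appendix B]).

**Lemma 2.** *We have $R^\star\le R_C$, and*

$$
R_C\le K,\qquad R_C\le N-M,\qquad M R_C\le N-M. \tag{1}
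$$

*Proof.* Fix $t$. Split each file into equal pieces $W_{n,T}$, indexed by the $t$-subsets $T$ of $[K]$. User $k$ stores the pieces with $k\in T$, which takes memory $Nt/K=M_t$. For each $(t+1)$-subset $A$ of $[K]$, the server sends

$$
\bigoplus_{j\in A}W_{d_j,\,A\setminus\{j\}}.
$$

If $k\notin T$, then in the sum for $A=T\cup\{k\}$ user $k$ knows every term except $W_{d_k,T}$, and so recovers that piece. The rate is $\binom K{t+1}/\binom Kt=(K-t)/(t+1)$.

Alternatively, all users store the same fraction $t/K$ of every file, and the server sends the rest of the library at rate $N-M_t$. The better of these two schemes attains $(M_t,R_t)$ whenever $K!$ divides $F$.

To attain a convex combination with weights $\lambda_t$, apply scheme $t$ to a separate block of each file, of length $\lambda_tF$ rounded down to a multiple of $K!$. Broadcast the $O(1)$ leftover bits uncoded. Thus every rate above $R_C$ is achievable.

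For (1), take $t=\lfloor KM/N\rfloor$, so that $M_t\le M\le N$. The envelope lies on or below the chord from $(M_t,R_t)$ to $(N,0)$, which gives

$$
R_C\le c\,(N-M),\qquad\text{where } c=\min\Big\{\frac{K}{N(t+1)},\,1\Big\}. \tag{2}
$$

Clearly $c\le K/N$ and $c\le1$. Also $Mc\le1$, because $t+1>KM/N$. These three facts give (1). ∎

## 3. The greedy demand

**Lemma 3.** *For all $N,K\ge 1$ and $0\le M\le N$,*

$$
R^\star\ \ge\ \min\Big\{\frac K2,\ \frac{N-M}{2M+1}\Big\}.
$$

*Proof.* Suppose not, and pick $\rho$ strictly between $R^\star$ and this minimum. In particular, $0<\rho<N$ and $2\rho<K$.

Measure entropy in units of $F$ bits, so that $H(W_n)=1$ and $H(Z_k)\le M$. Take an achievable rate $R<\rho$. By Fano's inequality, a scheme with error below $\varepsilon$ satisfies

$$
H(W_{d_k}\mid X_d,Z_k)\le\delta:=\varepsilon+1/F\qquad\text{for all } d,k.
$$

Fix a scheme of rate $R$ with $\delta$ so small that $R+K\delta\le\rho$.

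Define the demands one at a time. Given $d_1,\dots,d_{k-1}$, put

$$
Y_k=(Z_1,W_{d_1},\dots,Z_{k-1},W_{d_{k-1}},Z_k),
$$

and **let $d_k$ be an index $n\in[N]$ that maximizes $H(W_n\mid Y_k)$.** Call the maximum $h_k\in[0,1]$, and write $S_k=h_1+\dots+h_k$, with $S_0=0$. The vector $d$ depends only on the scheme and not on the values of the files, so it is an ordinary fixed demand vector.

*Step 1: the broadcast pays for all the $h_k$.* This is the chain-rule argument of [6, Lemma 1]. Since $Y_k$ contains $Z_k$, we have $h_k\le I(X_d;W_{d_k}\mid Y_k)+\delta$. These mutual informations are among the nonnegative terms in the chain-rule expansion of

$$
I(X_d;\,Z_1,W_{d_1},\dots,Z_K,W_{d_K})\le H(X_d)\le R.
$$

Hence $S_K\le R+K\delta\le\rho$.

*Step 2: each $h_k$ is large.* Let $m$ be the number of distinct indices among $d_1,\dots,d_{k-1}$. Then $S_{k-1}\le m$, because each $h_j\le1$ and a repeated request has $h_j=0$. Given $Y_k$, those $m$ files are known, and every other file has entropy at most $h_k$. So

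$$
H(W_1,\dots,W_N\mid Y_k)\le (N-m)h_k\le(N-S_{k-1})h_k .
$$

The chain rule gives $H(Y_k)\le kM+S_{k-1}$. Adding the two bounds yields

$$
N\le kM+S_{k-1}+(N-S_{k-1})h_k.
$$

Rearranging and using Step 1,

$$
kM\ \ge\ (N-S_{k-1})(1-h_k)\ \ge\ (N-\rho)(1-h_k). \tag{3}
$$

*Step 3: sum.* Let $s=\lceil2\rho\rceil\le K$. Summing (3) over $k=1,\dots,s$ and using $S_s\le\rho$ gives

$$
\tfrac12 s(s+1)M\ \ge\ (N-\rho)(s-\rho).
$$

With $\theta=s-2\rho\in[0,1)$, we also have

$$
\tfrac12 s(s+1)\ \le\ \tfrac12(s+\theta)(s+1-\theta)\ =\ (s-\rho)(2\rho+1).
$$

Since $s-\rho>0$, it follows that $(2\rho+1)M\ge N-\rho$. This says $\rho\ge(N-M)/(2M+1)$, contradicting the choice of $\rho$. ∎

**Proof of Theorem 1.** By (1), $R_C\le K$ and $(2M+1)R_C\le3(N-M)$. Lemmas 2 and 3 therefore give

$$
R^\star\ \le\ R_C\ \le\ 3\min\Big\{\frac K2,\ \frac{N-M}{2M+1}\Big\}\ \le\ 3R^\star. \qquad ∎
$$

## 4. An entropy-free variant

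A reader content with factor 6 can replace Section 3 by the following argument. It uses the cuts of [1], with two changes: the number of broadcasts is rounded up, and the size of the cut is read off from $R_C$. One cut then works for all parameters.

**Proposition 4.** *For all integers $1\le s\le K$ and $\ell\ge1$,*

$$
sM+\ell R^\star\ge\min\{N,s\ell\}. \tag{4}
$$

*Together with (1), this implies $R_C\le6R^\star$.*

*Proof.* Let $n=\min\{N,s\ell\}$, and let $R$ be achievable. Choose $\ell$ demand vectors in which users $1,\dots,s$ between them request all of $W_1,\dots,W_n$. The $s$ caches and $\ell$ broadcasts take at most $2^{(sM+\ell R)F}$ joint values. By the union bound, they correctly determine at least $(1-n\varepsilon)2^{nF}$ values of $(W_1,\dots,W_n)$. Fixing $\varepsilon<1/n$ and letting $F\to\infty$ gives $sM+\ell R\ge n$, which proves (4).

Now write $r=R_C$, which we may assume is positive. Take $s=\lceil r/2\rceil$ and $\ell=\lceil N/s\rceil$. By (1),

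$$
s\le K,\qquad M\le\frac N{r+1},\qquad \ell\le\frac{N+s-1}{s}\le\frac{3N}{2s}.
$$

The numbers $s$ and $r+1-s$ are both at least $r/2$, and the larger is at least $(r+1)/2$. So (4) gives

$$
R^\star\ \ge\ \frac{N-sM}{\ell}\ \ge\ \frac23\cdot\frac{s(r+1-s)}{r+1}\ \ge\ \frac r6. \qquad ∎
$$

For $s\le\min\{N,K\}$ and $\ell=\lfloor N/s\rfloor$, inequality (4) is exactly [1, Theorem 2]. We have therefore proved all three theorems of [1].

## 5. Factor 2 when there are at least as many files as users

A closer estimate of $R_C$ gives a better constant from the same Lemma 3.

**Theorem 5.** *If $N\ge K$, then $R_C\le2R^\star$ for all $0\le M\le N$.*

*Proof.* Write $x=KM/N=t+\theta$, where $t$ is an integer and $0\le\theta<1$.

If $t\ge K-1$, then (2) gives $R_C\le1-M/N$. This is at most $R^\star$, by (4) with $s=1$ and $\ell=N$.

If $t\le K-2$, put

$$
a=\frac{K-t}{t+1},\qquad b=\frac{K-t-1}{t+2},\qquad L=(1-\theta)a+\theta b.
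$$

Then $R_C\le L$ by the definition of the envelope. Also $b\le a\le4b$, since $a/b=\frac{K-t}{K-t-1}\cdot\frac{t+2}{t+1}$ is a product of two numbers in $[1,2]$.

From $K-x=(1-\theta)(t+1)a+\theta(t+2)b$ we obtain

$$
K-x=(x+1)L-\theta(1-\theta)(a-b).
$$

Since $(1-\theta)(1-2\theta)\ge-\tfrac18$, it follows that

$$
2(K-x)-(2x+1)L\ =\ b+(a-b)(1-\theta)(1-2\theta)\ \ge\ b-\frac{3b}{8}\ \ge\ 0.
$$

Multiplying by $N/K$ gives $(2M+N/K)L\le2(N-M)$. As $N\ge K$, we conclude that $(2M+1)R_C\le2(N-M)$. Together with $R_C\le K$ and Lemma 3, this gives $R_C\le2R^\star$. ∎
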